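# Classification of the Meromorphic Solutions of the Time Fractional Generalized Burgers–Fisher Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time fractional generalized Burgers–Fisher equation (TF-GBFE) is studied with the modified Riemann–Liouville (Caputo) derivative of order $0<\alpha<1$ and any real exponent $\delta>0$. We determine all time dependent solutions of which some real power is meromorphic in $x$, with no ansatz and no restriction on growth. When the convection coefficient is nonzero and the growth rate is positive, they form three families. The same holds for negative growth rates, apart from finitely many values of one parameter when $1/\delta$ is an integer. We also prove that meromorphic solutions of any polynomial time fractional evolution equation have no moving poles.

## 1 Introduction

Time fractional equations describe transport with memory, and many procedures have been proposed for solving them exactly. A common one introduces the variable $\kappa x-\lambda t^\alpha/\Gamma(1+\alpha)$ and then seeks a rational function of an exponential, as in the Exp function method [1, 2].

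The TF-GBFE combines convection, diffusion and reaction. It reads

$$D_t^\alpha u+\beta u^\delta u_x-u_{xx}=\gamma u(1-u^\delta),\tag{1}$$

where $0<\alpha<1$, $\delta>0$, and $\beta,\gamma$ are real. Selvaraj and Venkatraman [3] obtained sixteen formulas for it by the Exp function and exponential rational function methods. Abbas and Kadem [4] applied a sub-equation method. Such reductions rest on a fractional chain rule that is false [5, 6]. It is also known that Caputo reaction-diffusion equations have no moving waves $U(x-ct)$, although asymptotic waves exist [7, 8].

Valid exact solutions of fractional equations are supplied by the invariant subspace method [9, 10, 11]. That method gives examples, but it does not show that there are no others. A fractional Painlevé property, concerning singularities in time, is discussed in [12]. Complete lists of meromorphic solutions exist for some ordinary differential equations (see [13]), but we know of none for a nonlinear time fractional partial differential equation.

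Here we obtain such a list for Eq. (1). For $\beta\ne0$ and $\gamma>0$, every time dependent meromorphic solution is one of the following:

- a spatially uniform solution;
- a Mittag-Leffler function of $t^\alpha$ times $e^{-\gamma x/\beta}$;
- a solution $a(t)+A(t)e^{-\gamma x/\beta}$, when $\delta=1$.

These families are of the elementary invariant subspace type. The new result is that the list is complete. The class considered contains rational functions of exponentials, multi-soliton expressions and elliptic functions, with coefficients that may depend on time.

Section 2 fixes the derivative and the class of solutions. Section 3 shows that singularities cannot move and analyses the fixed ones. Section 4 determines the solutions without singularities. Section 5 states the classification and compares it with [3], and Section 6 concludes.

## 2 The modified Riemann–Liouville derivative

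For $y\in C[0,T]$, put

$$I^\alpha y(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}y(s)\,ds,\qquad D_t^\alpha y=\frac{d}{dt}I^{1-\alpha}\big(y-y(0)\big).$$

This is Jumarie's derivative [14], and it equals the Caputo derivative on absolutely continuous functions. For continuous $F$, the equation $D_t^\alpha y=F$ is equivalent to $y=y(0)+I^\alpha F$. We write

$$\|y\|=\max_{[0,T]}|y|,\qquad [y]=\sup_{s\ne t}\frac{|y(t)-y(s)|}{|t-s|^\alpha},\qquad E_\alpha(z)=\sum_{j\ge0}\frac{z^j}{\Gamma(1+j\alpha)}.$$

The first two properties below are standard [15].

**Property 1.** $I^\alpha$ is injective, and $[I^\alpha y]\le 2\|y\|/\Gamma(1+\alpha)$.

**Property 2.** For continuous $c$, a solution of $D_t^\alpha y=c(t)y$ is determined by $y(0)$, and

$$y(t)=y(0)\big(1+c(0)t^\alpha/\Gamma(1+\alpha)+o(t^\alpha)\big).$$

For constant $c$, it is $y(0)E_\alpha(ct^\alpha)$.

**Property 3.** $\|y\|\le C\big(\|I^\alpha y\|+\|I^\alpha y\|^{1/2}[y]^{1/2}\big)$, with $C=C(\alpha,T)$.

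*Proof.* We have $I^1y=I^{1-\alpha}I^\alpha y$. By Property 1 for the order $1-\alpha$, the mean of $y$ over an interval of length $\tau$ is at most $C\tau^{-\alpha}\|I^\alpha y\|$ in modulus. Hence $\|y\|\le C\tau^{-\alpha}\|I^\alpha y\|+\tau^\alpha[y]$ for $0<\tau\le T$. Take $\tau^{2\alpha}=\min(T^{2\alpha},\|I^\alpha y\|/[y])$. ∎

**Definition.** A function on $\mathbb C\times[0,T]$ is *admissible* if it is continuous, entire in $x$, and holomorphic in $(x,t)$ near every point with $t>0$. Let $J$ be an open real interval. A solution $u$ of Eq. (1) on $J\times[0,T]$ is *meromorphic* if

$$u^m=h=f_1/f_2$$

for some real $m\neq0$ and some admissible $f_1,f_2$ without zeros on $J\times[0,T]$.

Powers are defined through a continuous logarithm of $u$, which may be complex valued. The equation is required only on the rectangle $J\times[0,T]$. If $f_1f_2$ is not identically zero at $t=0$, the absence of zeros is obtained by shrinking this rectangle.

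Throughout, we put

$$n=1+\delta,\qquad v=u^\delta,\qquad w=uv,\qquad N=u_{xx}+\gamma u-v(\beta u_x+\gamma u).$$

Eq. (1) then becomes

$$u=u(\cdot,0)+I^\alpha N.\tag{2}$$

## 3 The Method of Fixed Singularities

The idea is that $I^\alpha$ changes the order of a moving singularity by the non-integer amount $\alpha$.

Let $\varphi$ be admissible and without zeros on $J\times[0,T]$. The set $Z_0=\{x:\varphi(x,0)=0\}$ is discrete. Let $S$ be a closed subset of $\mathbb C\times(0,T]$ that is locally the part, with real $t$, of a complex curve contained in $\{\varphi=0\}$.

Since $\varphi(\cdot,t)\not\equiv0$, the Weierstrass preparation theorem gives two facts. Away from countably many points, $\{\varphi=0\}$ is locally a holomorphic graph $x=p(t)$. Also, every point of $S$ is a limit of points of $S$ with smaller $t$.

Suppose that $u=u(\cdot,0)+I^\alpha F$ on $J\times[0,T]$, and that the following hold.

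(a) The functions $u$ and $F$ can be continued, continuously in $(x,t)$ and holomorphically in $x$, along all paths avoiding $S$ and $Z_0\times\{0\}$.

(b) Near a graph point of $S$, every branch of $u$ and $F$ is a finite sum of terms $(x-p(t))^\sigma H(x,t)$, with $\sigma$ real and $H$ holomorphic.

Expand a branch of $u$ in powers of $x-p(t)$. Let $e(u)$ be the least exponent outside $\{0,1,2,\dots\}$ whose coefficient is not identically zero, with $e(u)=\infty$ if there is none. Define $e(F)$ in the same way.

**Lemma 1.** *If $S\not\subset Z_0\times(0,T]$, then along some graph in $S$ some branches satisfy $e(u)=e(F)+\alpha$, where both sides may be infinite.*

*Proof.* Take $(x_1,t_1)\in S$ with $x_1\notin Z_0$, and take $x_0\in J$. Choose a bounded simply connected domain $\Omega$ that contains $x_0,x_1$ and whose closure avoids $Z_0$. Let $\Theta$ map $\Omega$ conformally onto the unit disc with $\Theta(x_0)=0$, and put $\Omega_r=\{|\Theta|<r\}$.

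Choose $r\in(|\Theta(x_1)|,1)$ different from the values of $|\Theta|$ at:

- the points where $\{\varphi=0\}$ is not a graph;
- the critical points of $t\mapsto|\Theta(p(t))|^2$;
- the zeros of the coefficients that define $e(u)$ and $e(F)$, for any branch.

By analyticity, only countably many values are excluded.

Let $t^*$ be the first time at which $S$ meets $\overline{\Omega_r}$, say at $x^*=p(t^*)$. We have $t^*>0$ because $\varphi(\cdot,0)$ has no zero on $\overline\Omega$. The set $\Omega_r\times[0,t^*]$ does not meet $S$, since otherwise there would be an earlier contact. By (a) and the identity theorem, the integral equation holds on this set.

The choice of $r$ makes the contact transversal. Thus $x_\varepsilon=x^*+\varepsilon p'(t^*)$ lies in $\Omega_r$ for small $\varepsilon>0$, and

$$x_\varepsilon-p(t^*-s)=p'(t^*)(\varepsilon+s)(1+O(s)).$$

Fix a small $s_0>0$. The function $u(x,0)$ and the contribution of the times $[0,t^*-s_0]$ to $I^\alpha F(x,t^*)$ are holomorphic near $x^*$. If $e(F)=\infty$, all $x$-derivatives of $u$ therefore stay bounded at $(x_\varepsilon,t^*)$, and so $e(u)=\infty$.

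Suppose that $e=e(F)$ is finite, and take a large integer $j$. As $\varepsilon,s\to0$,

$$\partial_x^jF(x_\varepsilon,t^*-s)=c\,(\varepsilon+s)^{e-j}(1+o(1)),\qquad c\neq0.$$

Substituting $s=\varepsilon\theta$ and using dominated convergence, we get

$$\partial_x^ju(x_\varepsilon,t^*)\sim\frac{c\,\varepsilon^{e+\alpha-j}}{\Gamma(\alpha)}\int_0^\infty\theta^{\alpha-1}(1+\theta)^{e-j}\,d\theta .$$

The left side is bounded if $e(u)=\infty$, and otherwise has exact order $\varepsilon^{e(u)-j}$. Hence $e(u)=e+\alpha$. ∎

**Theorem 1.** *Let $u$ and $F$ be quotients of admissible functions whose denominators have no zeros on $J\times[0,T]$. If $D_t^\alpha u=F$ there, then the poles of all the functions $u(\cdot,t)$ lie in one discrete set independent of $t$. This applies in particular to every equation $D_t^\alpha u=P(u,u_x,\dots,\partial_x^ru)$ with $P$ a polynomial.*

*Proof.* Let $\varphi$ be the product of the denominators, and let $S$ be the union of the polar curves of $u$ and $F$. Along a graph in $S$, each of $e(u),e(F)$ is an integer or $\infty$, and at least one is finite. So $e(u)\ne e(F)+\alpha$, and Lemma 1 gives $S\subset Z_0\times(0,T]$. ∎

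### 3.1 Singularities of the time fractional generalized Burgers–Fisher equation

Let $u$ be a meromorphic solution of Eq. (1), and take $\varphi=f_1f_2$. Along a curve of zeros or poles of $h$, let $\mu\neq0$ be the order of $h$ divided by $m$. Call the curve *regular* if $\mu$ and $\delta\mu$ are both positive integers. Let $S$ be the union of the other curves.

At points with $t>0$ outside $S$, the branches of $u$ and $v$ are holomorphic. Hence (a) and (b) hold with $F=N$. All branches satisfy $|v|=|u|^\delta$.

**Lemma 2.** *If $(\beta,\gamma)\ne(0,0)$, then $S\subset Z_0\times(0,T]$.*

*Proof.* By Lemma 1, it suffices to exclude $e(u)=e(N)+\alpha$ along a graph in $S$. The exponents of $u_{xx}+\gamma u$ lie in $\mu+\mathbb Z$, and those of $v(\beta u_x+\gamma u)$ lie in $\mu+\delta\mu+\mathbb Z$.

**Case 1:** $\delta\mu\in\mathbb Z$. Then $\mu$ is not a positive integer, so $e(u)=\mu$. But $e(N)$ is infinite or belongs to $\mu+\mathbb Z$.

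**Case 2:** $\delta\mu\notin\mathbb Z$ and $\mu$ is not a positive integer. Again $e(u)=\mu$. The leading term of $u_{xx}$ cannot cancel, so $e(N)\le\mu-2$.

**Case 3:** $\delta\mu\notin\mathbb Z$ and $\mu$ is a positive integer. Then $e(u)=\infty$, while $e(N)$ is finite. ∎

From now on $\beta\gamma\ne0$. To describe the fixed singularities, put $B=n^2+\beta^2/\gamma$ and consider the recursion

$$(1-\delta)c_1=B,\qquad (1-(j+1)\delta)\,c_{j+1}=n(2-j\delta)c_j+\sum_{i=1}^{j-1}(1-i\delta)c_ic_{j-i}\quad(j\ge1).\tag{3}$$

Let $\delta=1/q$ with $q$ a positive integer. The first $q-1$ equations determine $c_1,\dots,c_{q-1}$. The left side of the $q$-th equation vanishes, and we denote its right side by $\Phi_q(B)$.

By induction, $\Phi_q$ is a nonzero polynomial with nonnegative coefficients and degree at most $(q+1)/2$. In particular,

$$\Phi_q(B)>0\quad\text{whenever }\gamma>0.\tag{4}$$

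**Lemma 3.** *At least one of the following holds.*

(A) *The functions $u$ and $v$ extend continuously to $\mathbb C\times[0,T]$ and are entire in $x$.*

(B) *The solution $u$ is independent of $t$.*

(C) *$\delta=1/q$ for an integer $q$, and $\Phi_q(B)=0$.*

*Proof.* By Lemma 2, the functions $u,v$ and Eq. (2) continue to the universal cover of $\mathbb C\setminus Z_0$ for all $t\in[0,T]$. Translate a point of $Z_0$ to $x=0$, and let $m\mu$ be the order of $h$ along the line $x=0$, possibly zero.

For all but countably many $t$, the function $x^{-m\mu}h$ is holomorphic and nonzero near $(0,t)$. Continuation around $x=0$ multiplies $u$ and $v$ by constants. Hence $x^{-\mu}u$ and $x^{-\delta\mu}v$ are single valued on a punctured disc. Their negative Laurent coefficients are continuous in $t$ and vanish on a dense set, so they vanish identically. Thus

$$u=x^\mu\sum_{j\ge0}U_j(t)x^j,\qquad v=x^{\delta\mu}\sum_{j\ge0}V_j(t)x^j,\qquad |V_0|=|U_0|^\delta\not\equiv0,$$

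with continuous coefficients.

Suppose that $\mu\ne0$. The leading terms of $u_{xx}+\gamma u$ and of $-v(\beta u_x+\gamma u)$ are

$$\mu(\mu-1)U_0\,x^{\mu-2}\qquad\text{and}\qquad-\beta\mu U_0V_0\,x^{\mu+\delta\mu-1}.$$

By Eq. (2) and the injectivity of $I^\alpha$, only the exponents $\mu,\mu+1,\dots$ can occur in $N$. This excludes $\delta\mu\notin\mathbb Z$ and $\delta\mu\le-2$. If $\delta\mu\ge1$, it forces $\mu=1$, and then $u,v$ are holomorphic at $0$. Consequently (A) holds unless $\delta\mu=-1$ at some point of $Z_0$.

At such a point the two leading terms cancel, so $\beta V_0=\mu-1$ whenever $U_0\neq0$. By continuity this holds for all $t$. Then $U_0$ is a nonzero constant too, since $V_0$ is a continuous branch of its $\delta$-th power.

As in the Painlevé test [16], we compute the coefficient of $x^{\mu-2+j}$ in $N$ for $j\geq1$. Using $vu_x=w_x/n$, it is

$$N_j=(j+1)\Big(j-1-\frac1\delta\Big)U_j+R_j(U_1,\dots,U_{j-1}),$$

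where $R_j$ is a polynomial with constant coefficients. Eq. (2) gives $I^\alpha N_j=U_{j-2}-U_{j-2}(0)$, with $U_{-1}=0$. So $N_j=0$ whenever $U_0,\dots,U_{j-1}$ are constant. If $1/\delta$ is not an integer, induction shows that every $U_j$ is constant. This is (B).

Let $\delta=1/q$. Then $U_0,\dots,U_q$ are constant, and $N_j=0$ for $j\le q+1$. Since $N_{q+1}$ does not involve $U_{q+1}$, these constants extend to a formal solution of the stationary equation $N=0$ in which $v$ has a simple pole. For this formal solution put

$$\frac{u_x}{u}=\frac\gamma\beta W,\qquad v=\frac{n\gamma}{\beta^2}\,s.$$

Then $W=s+O(1)$ is a formal Laurent series in $1/s$, and it satisfies

$$\delta sW\frac{dW}{ds}+W^2+\frac{\beta^2}{\gamma}=ns(W+1).$$

The coefficient of $s$ gives $W=s+n+r$, where $r=\sum_{j\ge1}(-1)^jc_js^{-j}$. The equation becomes

$$(s+n+r)\Big(\delta s\frac{dr}{ds}+r\Big)+nr+B=0.$$

Comparing powers of $s$ yields Eq. (3). Hence $\Phi_q(B)=0$, which is (C). ∎

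## 4 The Method of Maximum Points

In Wiman–Valiron theory [17], an entire function is compared with one elementary function near a point of maximum modulus. We use a weighted version of this idea. The weight is chosen so that its gradient stays away from two exceptional frequencies, $0$ and $1$.

**Lemma 4.** *Let $M:\mathbb C\to[0,\infty)$ be continuous and let $C_0>0$. Suppose that the conditions*

$$\rho\min(|\nu|,|\nu-1|)\ge C_0,\qquad M(z)\le2M(z_0)\,|e^{\nu(z-z_0)}|\quad\text{for }|z-z_0|\le\rho\tag{5}$$

*always imply*

$$|\nu-1|\,M(z_0)^\delta\le(1+|\nu|)^2.\tag{6}$$

*Then $M(z)\le C(1+|z|)^L\max(1,e^{\operatorname{Re}z})$ for some constants $C,L$.*

*Proof.* Write $\xi=\operatorname{Re}z$. For $R\ge2$ and $|z|<R$, define

$$\chi(\xi)=\int_0^\xi\Big(\frac12+\frac{\arctan s}\pi\Big)ds,\qquad \psi(z)=\chi(\xi)+2\log(1+|z|^2)-\log\Big(1-\frac{|z|^2}{R^2}\Big),$$

and put $\ell(z)=\min(1+|\xi|,R-|z|)$. The function $\ell$ is 1-Lipschitz, and $-\log(1+|\xi|)\le\chi(\xi)\le\max(\xi,0)$. Direct calculation gives

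$$|D^2\psi|\le C/\ell^2,\qquad|\nabla\psi|\le C(1+1/\ell),\qquad e^\psi\ge\tfrac14\max(\ell,1/\ell).\tag{7}$$

Here and below the constants do not depend on $R$. We claim that also

$$\min(|\nabla\psi|,|\nabla\psi-1|)\ge c/\ell\qquad(1\le|z|<R),\tag{8}$$

where the gradient is regarded as a complex number. Indeed,

$$\nabla\psi=\chi'(\xi)+b\frac z{|z|},\qquad b=\frac{4|z|}{1+|z|^2}+\frac{2|z|}{R^2-|z|^2}\ge\max\Big(\frac2{|z|},\frac1{2(R-|z|)}\Big).$$

If $\xi\ge-|z|/2$, the two summands make an angle of at most $2\pi/3$. If $\xi<-|z|/2$, then $\chi'\le1/(\pi|\xi|)\le b/3$. In both cases $|\nabla\psi|\ge(\chi'+b)/2$. Since $\chi'(-\xi)=1-\chi'(\xi)$, reflection gives $|\nabla\psi-1|\ge(1-\chi'+b)/2$. Now $\min(\chi',1-\chi')\ge c/(1+|\xi|)$ proves Eq. (8).

Fix a large $\Lambda\ge\max(1,1/\delta)$. On $|z|<\Lambda R$, the function $M(z)e^{-\Lambda\psi(z/\Lambda)}$ tends to zero at the boundary. It therefore attains its maximum $K$ at some point $z_0=\Lambda\zeta$. If $|\zeta|\le1$, then $K$ is bounded independently of $R$.

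Otherwise put $\ell=\ell(\zeta)$, $\nu=\overline{\nabla\psi(\zeta)}$ and $\rho=c_1\sqrt\Lambda\,\ell$. For a small absolute constant $c_1$, Taylor's formula and Eq. (7) give

$$\Lambda\psi(z/\Lambda)-\Lambda\psi(\zeta)\le\operatorname{Re}\big(\nu(z-z_0)\big)+\log2\qquad(|z-z_0|\le\rho).$$

By Eq. (8), both conditions in Eq. (5) hold once $cc_1\sqrt\Lambda\ge C_0$. Eqs. (6)–(8) then yield

$$K^\delta\Big(\tfrac14\max(\ell,1/\ell)\Big)^{\delta\Lambda}\le M(z_0)^\delta\le C\ell(1+1/\ell)^2\le4C\max(\ell,1/\ell).$$

Since $\delta\Lambda\ge1$, the maximum $K$ is again bounded independently of $R$. Letting $R\to\infty$ proves the lemma with $L=4\Lambda$. ∎

### 4.1 Entire solutions of the time fractional generalized Burgers–Fisher equation

Assume alternative (A) of Lemma 3. Put $k=-\gamma/\beta$ and $z=kx$, and let primes denote $z$-derivatives. Then Eq. (2) holds on $\mathbb C\times[0,T]$ with

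$$N=k^2u''+\gamma u+\gamma\,uG,\qquad G=\frac{v'}\delta-v,\qquad uG=\frac{w'}n-w.\tag{9}$$

For each fixed $z$, we have

$$[w]\le C\|u\|^\delta[u].\tag{10}$$

To see this, fix $s<t$ and let $\omega=\max_{s\le\tau\le t}|u(\tau)-u(s)|$. If $\omega\ge|u(s)|/2$, then $|u|\le3\omega$ on $[s,t]$, so $|w(t)-w(s)|\le6\|u\|^\delta\omega$. Otherwise $u$ stays in the disc of radius $|u(s)|/2$ about $u(s)$. There $w$ is a fixed branch of $u^n$, up to a constant of modulus one, and its derivative is bounded by $C\|u\|^\delta$.

**Lemma 5.** *For sufficiently large $C_0$, the function $M(z)=\|u(z,\cdot)\|$ satisfies the hypothesis of Lemma 4.*

*Proof.* Assume Eq. (5), with $z_0=0$ after a translation. Write $M=M(0)$, $r_0=|\nu|$, $r_1=|\nu-1|$ and $d=\min(r_0,r_1)$. Suppose, contrary to Eq. (6), that

$$(1+r_0)^2<r_1M^\delta.\tag{11}$$

Constants below depend only on $\alpha,\delta,k,\gamma,T$, and we take $C_0\ge4$.

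Write $u=e^{\nu z}u_1$ and $w=e^{n\nu z}w_1$. Then $\|w_1(0,\cdot)\|=M^n$. On $|z|\le\rho/2$, Cauchy's estimates give

$$\|\partial_z^ju_1\|\le CM\rho^{-j},\qquad\|\partial_z^jw_1\|\le CM^n\rho^{-j}\qquad(j\le3).$$

Moreover,

$$N=e^{\nu z}\big(k^2(\partial_z+\nu)^2+\gamma\big)u_1+\gamma e^{n\nu z}\big((\nu-1)w_1+w_1'/n\big).\tag{12}$$

We bound the function $Y(t)=(\partial_z-\nu)N(0,t)$ from above and from below.

On $|z|\le1/r_0$, Eqs. (11) and (12) give $\|N\|\le Cr_1M^n$. By Property 1 and Eq. (10), on the same disc

$$[u]\le Cr_1M^n,\qquad[w]\le Cr_1M^{n+\delta}.$$

Apply Cauchy's estimates on this disc to time differences in Eq. (9). Since Eq. (11) and $r_1\le1+r_0$ give $1+r_0<M^\delta$, we obtain

$$[Y]\le Cr_0\big((1+r_0)^2r_1M^n+(1+r_0)r_1M^{n+\delta}\big)\le Cr_0r_1(1+r_0)M^{n+\delta}.$$

Eq. (2) gives $I^\alpha Y=u_1'(0,\cdot)-u_1'(0,0)$, so $\|I^\alpha Y\|\le CM/\rho$. As $1+n+\delta=2n$, Property 3 yields

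$$\|Y\|\le\frac{CM}\rho+CM^n\Big(\frac{r_0r_1(1+r_0)}\rho\Big)^{1/2}.$$

On the other hand, applying $\partial_z-\nu$ to Eq. (12) gives

$$\big\|Y-\gamma\delta\nu(\nu-1)w_1(0,\cdot)\big\|\le\frac{C(1+r_0)^2M}\rho+CM^n\Big(\frac{r_0+r_1}\rho+\frac1{\rho^2}\Big).$$

Combine these two bounds and divide by $r_0r_1M^n$. From $r_0+r_1\ge1$ we have $(1+r_0)/(r_0r_1)\le3/d$. Together with Eq. (11), this gives

$$|\gamma|\delta\le C(\rho d)^{-1/2}\le CC_0^{-1/2},$$

which is false for large $C_0$. ∎

Lemmas 4 and 5 show that

$$|u(z,t)|\le C(1+|z|)^L\max(1,e^{\operatorname{Re}z})\qquad(z\in\mathbb C,\ 0\le t\le T).\tag{13}$$

We now use two classical results [18, Theorems 7.3.1 and 4.3.3].

- *Paley–Wiener–Schwartz theorem.* An entire function $F$ is bounded by a polynomial in $|z|$ times $\max(1,e^{\tau\operatorname{Re}z})$ if and only if $F(z)=\langle\widehat F,e^{\lambda z}\rangle$ for a distribution $\widehat F$ supported in $0\le\lambda\le\tau$.
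- *Theorem of supports.* If $\tau(F)$ denotes the right endpoint of the support of $\widehat F$, then $\tau(F_1F_2)=\tau(F_1)+\tau(F_2)$ for nonzero functions of this kind.

**Lemma 6.** *$G$ is a polynomial in $z$, of degree bounded independently of $t$.*

*Proof.* Let $\tau(t)=\tau(u(\cdot,t))$ and $\tau^*=\sup_t\tau(t)$. By Eq. (13), $\tau^*\le1$. Since $|w|=|u|^n$, we have $\tau(w(\cdot,t))=n\tau(t)$.

The pairing of $\widehat N$ with a test function is an integral of $N$ along the imaginary axis against a rapidly decreasing function. By Eq. (13) and Cauchy's estimates, this pairing is continuous in $t$ and commutes with $I^\alpha$. Eq. (2) and the injectivity of $I^\alpha$ show that $\widehat N$ is supported in $[0,\tau^*]$ for every $t$. By Eq. (9), the same is true of

$$\widehat{uG}=(\lambda/n-1)\,\widehat w.$$

Suppose that $\tau(t)<1$ for all $t$. Then $\lambda/n-1$ does not vanish on the support of $\widehat w$, so $n\tau(t)\le\tau^*$ for all $t$. Hence $\tau^*=0$, and $u,v,G$ are polynomials. Their degrees are bounded by Eq. (13).

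Otherwise $\tau(t_1)=1$ for some $t_1$. Near $\lambda=n$, the distribution $\widehat w$ is a point mass whose coefficient is continuous in $t$ and nonzero at $t_1$. Therefore $\tau(t)=1$ on an interval of times. On that interval, the theorem of supports shows that $\widehat G$ is supported at $0$. Thus $G$ is a polynomial of bounded degree there. Finally, $G$ is analytic in $t>0$ for $x\in J$, so the conclusion extends to all $t$. ∎

Solving $v'/\delta-v=G$, we find

$$v=A(t)e^{\delta z}+P(z,t),\qquad P=-\sum_{j\geq0}\delta^{-j}\partial_z^jG.$$

The function $A$ and the coefficients of the polynomial $P$ are continuous on $[0,T]$ and analytic for $t>0$. Three cases remain.

**Case 1:** $A\equiv0$. Then $v$ is a polynomial, and so is $u$, because it is entire and $|u|=|v|^{1/\delta}$. Let $d$ be the largest degree of $u(\cdot,t)$. By Eqs. (2) and (9), $\deg(uG)\le d$ for every $t$. At a time when $\deg u=d$, we have $\deg G=\deg v=\delta d$, so $nd\le d$. Hence $d=0$, and

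$$u=a(t),\qquad D_t^\alpha a=\gamma a(1-a^\delta).\tag{14}$$

**Case 2:** $P\equiv0$. Then $G=0$ and $u=y(t)e^z$, with $D_t^\alpha y=(k^2+\gamma)y$. Hence

$$u=C\,E_\alpha\Big(\Big(\gamma+\frac{\gamma^2}{\beta^2}\Big)t^\alpha\Big)e^{-\gamma x/\beta}.\tag{15}$$

**Case 3:** $A\not\equiv0$ and $P\not\equiv0$. Choose a time at which neither vanishes identically. By Hadamard's factorization theorem, $v$ then has infinitely many zeros. Each multiple zero is a zero of the nonzero polynomial $G$, so $v$ has a simple zero. Since $u$ is entire and $|u|=|v|^{1/\delta}$, the number $q=1/\delta$ is an integer. Thus $u=(Ae^{z/q}+P)^q$.

The functions $z^ie^{jz/q}$ are linearly independent, so we may compare coefficients in Eq. (2). The terms containing $e^z$ give

$$A^q-A(0)^q=I^\alpha\big((k^2+\gamma+\gamma G)A^q\big).$$

It follows that $G$ does not depend on $z$, and $P=-G=a(t)$. The functions $y_j=A^ja^{q-j}$ now satisfy

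$$D_t^\alpha y_j=\big(k^2j^2/q^2+\gamma-\gamma a\big)y_j\qquad(0\le j\le q).$$

Property 2, applied to $y_0$ and $y_q$, shows that $a(0)A(0)\ne0$. If $q\ge2$, the coefficient of $t^\alpha$ in the identity $y_0y_2=y_1^2$ gives $4k^2=2k^2$, which is impossible. So $\delta=1$, and

$$u=a(t)+A(t)e^{-\gamma x/\beta},\qquad D_t^\alpha a=\gamma a(1-a),\qquad D_t^\alpha A=\Big(\gamma+\frac{\gamma^2}{\beta^2}-\gamma a\Big)A.\tag{16}$$

## 5 Results and Discussion

**Theorem 2.** *Let $0<\alpha<1$, $\delta>0$ and $\beta\gamma\ne0$. If $\delta=1/q$ for an integer $q$, assume that*

$$\Phi_q\big((1+\delta)^2+\beta^2/\gamma\big)\ne0.$$

*This condition always holds for $\gamma>0$, and it excludes at most $(q+1)/2$ values of $\beta^2/\gamma$. Then every meromorphic solution of Eq. (1) that depends on $t$ is given by Eq. (14), by Eq. (15), or, when $\delta=1$, by Eq. (16). Conversely, all three families solve Eq. (1).*

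*Proof.* The assertions about $\Phi_q$ follow from Eq. (4) and the bound on its degree. Alternatives (B) and (C) of Lemma 3 are excluded, so Section 4.1 applies. For the converse, substitute the formulas, noting that $\beta u_x+\gamma u$ equals $0$ in Eq. (15) and $\gamma a$ in Eq. (16). ∎

In particular, under these hypotheses a time dependent meromorphic solution that is bounded on the real line is spatially uniform. No choice of time dependent coefficients within our class produces a moving front or pulse. The restriction $\alpha<1$ is essential, since the classical tanh front solves Eq. (1) at $\alpha=1$.

The next statement needs no condition on $\Phi_q$.

**Corollary.** *Let $0<\alpha<1$, $\delta>0$ and $\beta\gamma\kappa\lambda\ne0$. If $U^\delta$ is a nonconstant meromorphic function on $\mathbb C$, then $u=U\big(\kappa x-\lambda t^\alpha/\Gamma(1+\alpha)\big)$ does not solve Eq. (1) on any rectangle $J\times[0,T]$.*

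*Proof.* Suppose that it does, and shrink the rectangle to avoid zeros and poles. All zeros and poles of $u^\delta$ move. By Lemma 2, there are no poles and all zeros are regular. Hence $u$ and $v$ are entire, and Section 4.1 gives $u=a(t)+A(t)e^{kx}$ with $A\not\equiv0$.

The travelling wave form forces $a$ to be constant and $A=A(0)e^{ct^\alpha}$ with $c\ne0$. Eqs. (15) and (16) give $A=A(0)E_\alpha(\sigma t^\alpha)$ for a constant $\sigma$. Comparing the coefficients of $t^\alpha$ and $t^{2\alpha}$, we get $\Gamma(1+2\alpha)=2\Gamma(1+\alpha)^2$. But $\Gamma(1+2\alpha)/\Gamma(1+\alpha)^2$ is strictly increasing and equals $2$ only at $\alpha=1$. ∎

The formulas of [3] with $\beta=0$ have poles, so Lemma 2 applies to them as well. Thus, for $0<\alpha<1$ and $\delta>0$, none of the sixteen formulas solves Eq. (1) when it depends on both variables.

Six of them can be repaired. Cases 1, 3 and 7 of the Exp function method in [3] are replaced by Eq. (15). Cases 4, 6 and 9 are replaced by the member $a\equiv1$ of Eq. (16), namely

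$$u=1+C\,E_\alpha\big(\gamma^2t^\alpha/\beta^2\big)\,e^{-\gamma x/\beta}.$$

The formulas with moving poles have no meromorphic counterpart with moving poles. By Theorem 1, the same obstruction holds for the time fractional Burgers, Fisher, Korteweg–de Vries and Kuramoto–Sivashinsky equations.

## 6 Conclusion

We have determined all time dependent meromorphic solutions of the TF-GBFE for every $0<\alpha<1$, $\delta>0$, $\beta\ne0$ and $\gamma>0$, and for $\gamma<0$ outside an explicit exceptional set. We have also shown that poles cannot move in any polynomial time fractional evolution equation.

Three cases are not classified here. Time independent solutions satisfy an ordinary differential equation in which $\alpha$ does not appear, and we have not listed them. At the exceptional negative values of $\beta^2/\gamma$, such as $\beta^2/\gamma=-4$ for $\delta=1$, any further solution would have fixed simple poles of $u^\delta$, and its existence remains open. When exactly one of $\beta,\gamma$ vanishes, we have proved only that singularities cannot move.

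## References

1. J.-H. He, X.-H. Wu, Exp-function method for nonlinear wave equations, *Chaos Solitons Fractals* 30 (2006), 700–708.
2. A. Bekir, O. Guner, A. Cevikel, The Exp-function method for some time-fractional differential equations, *IEEE/CAA J. Autom. Sinica* 4 (2017), no. 2.
3. R. Selvaraj, S. Venkatraman, Exact solutions of time fractional generalized Burgers-Fisher equation using Exp function and exponential rational function methods, arXiv:2008.01695.
4. D. Abbas, A. Kadem, Application of the extended Fan sub-equation method to time fractional Burgers-Fisher equation, *Tatra Mt. Math. Publ.* 79 (2021), 1–12.
5. C.-S. Liu, Counterexamples on Jumarie's three basic fractional calculus formulae for non-differentiable continuous functions, arXiv:1611.05099.
6. J. Cresson, A. Szafrańska, Comments on various extensions of the Riemann-Liouville fractional derivatives: about the Leibniz and chain rule properties, arXiv:1607.02571.
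7. F. Achleitner, G. Akagi, C. Kuehn, J. M. Melenk, J. D. M. Rademacher, C. Soresina, J. Yang, Fractional dissipative PDEs, arXiv:2312.05606.
8. H. Ishii, Propagating front solutions in a time-fractional Fisher-KPP equation, arXiv:2311.15651.
9. R. K. Gazizov, A. A. Kasatkin, Construction of exact solutions for fractional order differential equations by the invariant subspace method, *Comput. Math. Appl.* 66 (2013), 576–584.
10. P. Artale Harris, R. Garra, Analytic solution of nonlinear fractional Burgers-type equation by invariant subspace method, arXiv:1306.1942.
11. P. Prakash, Invariant subspaces and exact solutions for some types of scalar and coupled time-space fractional diffusion equations, arXiv:1911.10408.
12. M. Fiedorowicz, Generalization of the Painlevé property and existence and uniqueness in fractional differential equations, arXiv:2411.19411.
13. A. Eremenko, Meromorphic traveling wave solutions of the Kuramoto-Sivashinsky equation, arXiv:nlin/0504053.
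14. G. Jumarie, Modified Riemann-Liouville derivative and fractional Taylor series of nondifferentiable functions further results, *Comput. Math. Appl.* 51 (2006), 1367–1376.
15. K. Diethelm, *The Analysis of Fractional Differential Equations*, Springer, 2010.
16. J. Weiss, M. Tabor, G. Carnevale, The Painlevé property for partial differential equations, *J. Math. Phys.* 24 (1983), 522–526.
17. W. K. Hayman, The local growth of power series: a survey of the Wiman–Valiron method, *Canad. Math. Bull.* 17 (1974), 317–358.
18. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
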